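\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbb{M}_d}
\newcommand{\I}{\mathbb{I}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}

\title{A Short Proof of the Perron-Frobenius Theorem\\
for Ergodic Quantum Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ekblad and Schenker proved that the peripheral eigenvalues of an irreducible
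ergodic sequence of quantum channels on $d\times d$ matrices are simple and
that, modulo the eigenvalues of the driving system, they form a group of order
at most $d^2$ whose elements have order at most $d$. We derive this theorem
directly from the definition of irreducibility, using one inequality for Kraus
operators and no operator algebra theory. The same method gives their
description of periodicity, apart from one assertion about stopping times,
which we disprove and correct.
\end{abstract}

\section{Introduction}

Frobenius showed that the eigenvalues of modulus one of an irreducible
stochastic matrix are simple and form a cyclic group, whose order is the period
of the associated Markov chain \cite{Frobenius}. Evans and H{\o}egh-Krohn
\cite{EHK} carried this part of Perron-Frobenius (\emph{PF}) theory over to
\emph{quantum channels}, the completely positive trace-preserving maps on a
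matrix algebra. In random repeated interactions \cite{BJM} and disordered matrix
product states \cite{MS22}, the channel changes randomly from one step to the
next. Ekblad and Schenker \cite{ES} recently extended the theorem of Evans and
H{\o}egh-Krohn to stationary ergodic sequences of channels.

Here we give an elementary, self-contained proof of their main theorem (Theorem
\ref{thm:group}). The idea is to bound a sum of squares by the amount of trace
norm that an eigenmatrix loses in one time step. Stationarity forbids any loss,
so each square vanishes. This gives a commutation relation with the Kraus
operators, and the rest is mostly linear algebra. We also obtain short proofs of
the other four theorems of \cite{ES}, one of which needs a correction.

\subsection{Perron-Frobenius theory}

Let $\M$ be the algebra of complex $d\times d$ matrices, with identity $\I$. A
\emph{partition of unity} is a family of nonzero, mutually orthogonal
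projections with sum $\I$. A channel $\phi$ is \emph{irreducible} if $0$ and
$\I$ are the only projections $p$ with $\phi(p\M p)\subseteq p\M p$. We recall
the deterministic result for orientation only.

\begin{thmx}[Evans and H{\o}egh-Krohn \cite{EHK}]\label{thm:EHK}
The eigenvalues of modulus one of an irreducible channel $\phi$ on $\M$ are
simple, and they are the $m$th roots of unity for some $m\le d$. Some partition
of unity $\{p_k\}_{k\in\ZZ/m\ZZ}$ satisfies
$\phi(p_k\M p_k)\subseteq p_{k+1}\M p_{k+1}$, and $m=1$ exactly when all powers
of $\phi$ are irreducible.
\end{thmx}

The disordered setting is as follows. Relations between random variables are
always meant almost surely, and ``nonzero'' means not almost surely zero.

\begin{definition}[Ergodic quantum processes]
Let $\theta$ be an invertible, ergodic, measure-preserving map of a probability
space $(\Omega,\mathcal F,\mu)$, and let $\omega\mapsto\phi_\omega$ be a
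measurable family of channels on $\M$. The pair $(\theta,\phi)$ defines the
\emph{ergodic quantum process} $\Phi=(\phi_n)$, where
$\phi_n=\phi\circ\theta^n$. A random projection $p$ \emph{reduces} $\Phi$ if
\[
  \phi_{\theta(\omega)}(p_\omega\M p_\omega)
  \subseteq p_{\theta(\omega)}\M p_{\theta(\omega)},
\]
and $\Phi$ is \emph{irreducible} if only $0$ and $\I$ reduce it.\footnote{By
trace preservation and ergodicity, a nonzero reducing projection is nonzero at
almost every $\omega$. So it makes no difference whether projections are
required to be pointwise nonzero.} A reducing projection is \emph{minimal} if it
is minimal among the nonzero ones.
\end{definition}

Let $\Lambda_\Phi$ be the set of $\alpha\in\CC$ with $|\alpha|=1$ for which
\begin{equation}\label{eq:eigen}
  \phi_{\theta(\omega)}(x_\omega)=\alpha\,x_{\theta(\omega)}
\end{equation}
has a nonzero measurable solution $x:\Omega\to\M$, called an \emph{eigenmatrix}.
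No integrability is assumed. The eigenvalue $\alpha$ is \emph{simple} if the
solutions form a one-dimensional space. Similarly, $\Lambda_\theta$ is the group
of $\beta$ for which $f\circ\theta=\beta f$ has a nonzero measurable solution
$f:\Omega\to\CC$. We number the theorems in the order in which they appear in
\cite{ES}, beginning with the main one.

\begin{restatable}{thm}{FiniteGroup}\label{thm:group}
If $\Phi$ is irreducible, then $\Lambda_\Phi$ is a subgroup of the unit circle
that contains $\Lambda_\theta$ and consists of simple eigenvalues. The abelian
group $\Gamma_\Phi=\Lambda_\Phi/\Lambda_\theta$ has at most $d^2$ elements, and
for each $\alpha\in\Lambda_\Phi$ the order $N_\alpha$ of $\alpha\Lambda_\theta$
is at most $d$.
\end{restatable}

In contrast with Theorem \ref{thm:EHK}, the group need not be cyclic.

\begin{restatable}{thm}{AnyGroup}\label{thm:any}
Every finite abelian group is isomorphic to $\Gamma_\Phi$ for some irreducible
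$\Phi$.
\end{restatable}

An irreducible process has exactly one random density matrix $\varrho$ solving
\eqref{eq:eigen} with $\alpha=1$, its \emph{steady state}. This comes from
\cite{ESred}, and we reprove it in Proposition \ref{prop:steady}. Each
eigenvalue splits $\varrho$ into blocks of equal weight, which the channels
shift by a random amount.

\begin{restatable}{thm}{Partition}\label{thm:partition}
Suppose $\Phi$ is irreducible, $\alpha\in\Lambda_\Phi$ and $N=N_\alpha$. One can
choose a random partition of unity $\{p_k\}_{k\in\ZZ/N\ZZ}$ and a measurable
$\varsigma:\Omega\to\ZZ/N\ZZ$ so that, for every $k$,
\begin{gather}
  \phi_{\theta(\omega)}(p_{k;\omega}\M p_{k;\omega})\subseteq
  p_{k-\varsigma(\omega);\theta(\omega)}\,\M\,
  p_{k-\varsigma(\omega);\theta(\omega)},\label{eq:shift}\\
  \Tr(p_k\varrho)=\frac1N,\qquad
  \varrho=\frac1N\sum_{j\in\ZZ/N\ZZ}
  \frac{p_j\varrho p_j}{\Tr(p_j\varrho p_j)}.\label{eq:blocks}
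\end{gather}
\end{restatable}

In the next two theorems, $p_k$ and $\varsigma$ are those constructed in the
proof of Theorem \ref{thm:partition}. For measurable $\tau:\Omega\to\NN$, put
$\theta^\tau(\omega)=\theta^{\tau(\omega)}(\omega)$ and
$\phi^{(\tau)}=\phi_\tau\circ\dots\circ\phi_1$. The \emph{density} of $\tau$ is
the almost sure natural density of the set of times $\tau_1=\tau$,
$\tau_{m+1}=\tau_m+\tau\circ\theta^{\tau_m}$.\footnote{The recursion printed in
the introduction of \cite{ES} omits the first summand. The proof there uses
these cumulative times.}

\begin{restatable}{thm}{Periodicity}\label{thm:return}
Suppose $\Phi$ is irreducible, $\alpha\in\Lambda_\Phi$, and $p$ is one of the
$p_k$. Some $\tau:\Omega\to\NN$ of density $1/N_\alpha$ satisfies
\begin{equation}\label{eq:return}
  \phi^{(\tau)}_\omega(p_\omega\M p_\omega)\subseteq
  p_{\theta^\tau(\omega)}\M p_{\theta^\tau(\omega)}
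\end{equation}
and is a stopping time for the filtration
$\sigma(\phi_1,\dots,\phi_n,\,p,p\circ\theta,\dots,p\circ\theta^n)$. Thus
$(\theta^\tau,\phi^{(\tau)})$ is reducible when $N_\alpha>1$.
\end{restatable}

In \cite{ES}, $\tau$ is asserted to be a stopping time for the smaller
filtration $\sigma(\phi_1,\dots,\phi_n)$. Example \ref{ex:stopping} shows that
this can fail for every choice of partition and of $\tau$. It is the only clause
of the five theorems that we weaken.

For measurable $\zeta:\Omega\to\ZZ/n\ZZ$, define
$\theta_\zeta(\omega,k)=(\theta(\omega),k-\zeta(\omega))$ on
$\Omega\times\ZZ/n\ZZ$, with the product of $\mu$ and the uniform measure. This
extension of $\theta$ is \emph{spectrally maximal} if it is ergodic and
$|\Lambda_{\theta_\zeta}/\Lambda_\theta|=n$. Let $\Phi_\zeta$ be the process
defined by $\theta_\zeta$ and the channels $(\omega,k)\mapsto\phi_\omega$.

\begin{restatable}{thm}{PeriodicChar}\label{thm:char}
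Suppose $\Phi$ is irreducible. The group $\Gamma_\Phi$ is trivial exactly when
$\Phi_\zeta$ is irreducible for every $n$ and every spectrally maximal
$\theta_\zeta$. For each $\alpha\in\Lambda_\Phi$, the extension
$\theta_\varsigma$ is spectrally maximal, and $P(\omega,k)=p_{k;\omega}$ is a
minimal reducing projection for $\Phi_\varsigma$.
\end{restatable}

\subsection{Relation to other works}

Ergodic quantum processes were introduced by Movassagh and Schenker
\cite{MS21,MS22}. To our knowledge, the only earlier proof of Theorem
\ref{thm:group} is that of \cite{ES}. It starts from the characterization of
irreducibility in \cite{ESred} and treats the process as an operator on
$L^1(\Omega;\M)$ whose adjoint is a Schwarz map on a von Neumann algebra. Three
results of Groh \cite{GrohW,GrohC} supply simplicity, the invariance of $|x|$
for an eigenmatrix $x$, and the passage from eigenvalues of the operator to
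those of its adjoint. Choi's theorem on multiplicative domains \cite{Choi74}
supplies the group law. The bound on $N_\alpha$ is then read off from a
determination of the spectrum of each unitary eigenmatrix. In our proof, Lemma
\ref{lem:key} and Proposition \ref{prop:steady} replace all of these outside
results, and the adjoint operator never appears. Nor do we use the general
Frobenius theory for von Neumann algebras of \cite{AHK}.

The method has a deterministic history. Extracting a commutation relation from
a case of equality is Wielandt's approach to nonnegative matrices
\cite{Wielandt}. For a single channel, versions of Lemma \ref{lem:key} are well
known: see \cite[Lemma 6]{BG}, \cite[Lemma 1]{PWSVC}, \cite[Theorem 9]{BCGPY},
and, for the closest formulation, \cite[Theorem 3.12]{Tutorial}. What we add is
the observation that with disorder the defect in that argument is a difference
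$F-F\circ\theta$. It therefore vanishes, with no integrability assumption and
before any steady state is known to exist.

Proposition \ref{prop:steady} uses two standard devices, Krylov-Bogolyubov
averaging and the splitting of a fixed point into positive and negative parts
(cf.\ \cite[Lemma 1]{BCGPY}). From \cite{ES} we keep the vanishing trace
\eqref{eq:orth} and its use in bounding $|\Gamma_\Phi|$ and $N_\alpha$, the
choice of the $p_k$ as spectral projections, the use of the skew product
$\theta_\varsigma$ and of sums over its fibers, and the torus example behind
Theorem \ref{thm:any}.

\subsection{Organization}

Section \ref{sec:prelim} proves the inequality and constructs the steady state.
Theorem \ref{thm:group} follows at the start of Section \ref{sec:periodic}, and
the remainder of that section proves Theorems \ref{thm:any}--\ref{thm:char}.
Section \ref{sec:final} contains the counterexample on stopping times.

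\section{Preliminaries}\label{sec:prelim}

For a matrix $a$, write $|a|=(a^*a)^{1/2}$ and $\|a\|^2=\Tr(a^*a)$. A prime
denotes one step of time, $a'=a\circ\theta$, and we abbreviate $\phi_1$ to
$\psi$. Thus \eqref{eq:eigen} reads $\psi(x)=\alpha x'$. We call $x$
\emph{fixed} if $\psi(x)=x'$.

For a real random variable $F$,
\begin{equation}\label{eq:monotone}
  F'\le F\ \text{ a.s.}\quad\Longrightarrow\quad F'=F\ \text{ a.s.},
\end{equation}
because $\arctan F-\arctan F'$ is nonnegative with mean zero. The same holds
with the inequality reversed, and by ergodicity $F$ is then constant. In
particular, eigenfunctions of $\theta$ have constant modulus. Taking products
and quotients shows that $\Lambda_\theta$ is a subgroup of the unit circle and
that each eigenspace of $\theta$ is one-dimensional.

\subsection{The Kraus operator perspective on ergodic quantum processes}

Every channel on $\M$ has a Kraus representation \cite{Choi75}. That is, at each
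$\omega$ there are finitely many matrices $K_i$ with
\[
  \psi(a)=\sum_iK_iaK_i^*,\qquad \sum_iK_i^*K_i=\I .
\]
We use the $K_i$ only pointwise, so they need not be chosen measurably. Note
that $\sum_i\|K_ia\|^2=\|a\|^2$. For a random projection $p$,
\begin{equation}\label{eq:reduce}
  p\text{ reduces }\Phi\quad\Longleftrightarrow\quad
  K_i(\ran p)\subseteq\ran p'\ \text{ for all }i.
\end{equation}
The implication from right to left is immediate, and the other follows from
$\Tr\big((\I-p')\psi(p)\big)=\sum_i\|(\I-p')K_ip\|^2$.

For $|\alpha|=1$, call a random matrix $b$ an \emph{$\alpha$-intertwiner} if
\[
  K_i\,b=\alpha\,b'K_i\quad\text{for all }i.
\]
The product of an $\alpha$-intertwiner and a $\beta$-intertwiner is an
$\alpha\beta$-intertwiner, and the inverse of a unitary $\alpha$-intertwiner is
an $\bar\alpha$-intertwiner. Every $\alpha$-intertwiner $b$ satisfies
\begin{equation}\label{eq:pull}
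  \psi(ba)=\alpha\,b'\,\psi(a)\quad\text{for all }a.
\end{equation}

\subsection{Basic properties of eigenspectrum}

\begin{lemma}\label{lem:key}
Let $\Phi$ be irreducible, and let $x$ be a nonzero solution of
$\psi(x)=\alpha x'$ with $|\alpha|=1$. Then $x$ is almost surely invertible, the
unitary $x|x|^{-1}$ is an $\alpha$-intertwiner, and $|x|$ is fixed.
\end{lemma}

\begin{proof}
Let $x=u|x|$ be the polar decomposition. The partial isometry
$u=\lim_{\varepsilon\downarrow0}x(|x|+\varepsilon\I)^{-1}$ is measurable, with
$u^*x=|x|$ and $\ran u=\ran x$. Set
\[
  A_i=K_iu|x|^{1/2},\qquad B_i=\alpha\,u'K_i|x|^{1/2}.
\]
Since $u$ and $u'$ are contractions, $\sum_i\|A_i\|^2$ and $\sum_i\|B_i\|^2$ are
both at most $\Tr|x|$. Also
\[
  \sum_i\Tr(B_i^*A_i)=\bar\alpha\Tr\big((u')^*\psi(x)\big)
  =\Tr\big((u')^*x'\big)=\Tr|x'|.
\]
Expanding the squares gives
\begin{equation}\label{eq:key}
  0\le\sum_i\|A_i-B_i\|^2\le2\Tr|x|-2\Tr|x'|.
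\end{equation}
By \eqref{eq:monotone} the right side vanishes, so $A_i=B_i$. Multiplying on the
right by $|x|^{1/2}$, we get
\begin{equation}\label{eq:commute}
  K_i\,x=\alpha\,u'K_i\,|x|.
\end{equation}
Hence $K_i(\ran x)\subseteq\ran x'$. By \eqref{eq:reduce}, the nonzero
projection $uu^*$ onto $\ran x$ reduces $\Phi$, so it equals $\I$. Thus $x$ is
invertible and $u$ is unitary. Cancelling $|x|$ in \eqref{eq:commute} shows that
$u$ is an $\alpha$-intertwiner. Finally, \eqref{eq:pull} gives
$\alpha u'\psi(|x|)=\psi(x)=\alpha u'|x'|$, so $|x|$ is fixed.
\end{proof}

\begin{prop}\label{prop:steady}
If $\Phi$ is irreducible, there is a fixed random density matrix $\varrho>0$,
and every fixed random matrix is a constant multiple of it.
\end{prop}

\begin{proof}
The random density matrices form a closed convex subset $D$ of the unit ball of
the Hilbert space $L^2(\Omega;\M)$. The operator
$La=\psi(a)\circ\theta^{-1}$ maps $D$ into $D$. It is bounded, since $\theta$
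preserves $\mu$ and the channels on $\M$ form a bounded set. The averages
$\varrho_n=\frac1n\sum_{j=0}^{n-1}L^j(\I/d)$ lie in $D$ and satisfy
$\|L\varrho_n-\varrho_n\|_{L^2}\le2/n$. A subsequence converges weakly to some
$\varrho\in D$, and $L\varrho=\varrho$. By Lemma \ref{lem:key}, $\varrho>0$.

If $x$ is fixed, then $\Tr x'=\Tr x$, so $\Tr x$ is a constant $c$. Let $y$ be
the real or imaginary part of $x-c\varrho$. It is self-adjoint, fixed and
traceless. Suppose $y\ne0$. By Lemma \ref{lem:key}, $|y|+y$ and $|y|-y$ are
fixed and have trace $\Tr|y|>0$, so by the same lemma both are invertible. But
their product is zero. Hence $y=0$, and $x=c\varrho$.
\end{proof}

\section{Periodic properties}\label{sec:periodic}

We can now prove the main theorem.

\FiniteGroup*

\begin{proof}
By Lemma \ref{lem:key}, each $\alpha\in\Lambda_\Phi$ has a unitary
$\alpha$-intertwiner $u_\alpha$. Conversely, for any $\alpha$-intertwiner $b$,
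\eqref{eq:pull} gives
\begin{equation}\label{eq:brho}
  \psi(b\varrho)=\alpha\,(b\varrho)',
\end{equation}
so $\alpha\in\Lambda_\Phi$ if $b\neq0$. Products and inverses of unitary
intertwiners therefore make $\Lambda_\Phi$ a group. It contains
$\Lambda_\theta$, since $f'=\beta f$ makes $\bar f\,\I$ a $\beta$-intertwiner.
If $\psi(x)=\alpha x'$, then $u_\alpha^*x$ is fixed by \eqref{eq:pull}, so
$x\in\CC u_\alpha\varrho$ by Proposition \ref{prop:steady}. Thus $\alpha$ is
simple.

Taking traces in \eqref{eq:brho} shows that $F=\Tr(b\varrho)$ satisfies
$F'=\bar\alpha F$. Consequently,
\begin{equation}\label{eq:orth}
  \Tr(b\varrho)=0\quad
  \text{if $b$ is an $\alpha$-intertwiner and }\alpha\notin\Lambda_\theta.
\end{equation}
Take finitely many unitary intertwiners $v_1,\dots,v_m$ whose eigenvalues lie in
distinct cosets of $\Lambda_\theta$. By \eqref{eq:orth},
$\Tr(v_j^*v_k\varrho)=\delta_{jk}$, so at almost every $\omega$ they are
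linearly independent in $\M$. This gives $|\Gamma_\Phi|\le d^2$. It also shows
that $\I,u_\alpha,\dots,u_\alpha^{N_\alpha-1}$ are linearly independent at
almost every $\omega$, so $N_\alpha\le d$ by the Cayley-Hamilton theorem.
\end{proof}

For the next proof, recall that translation by $t$ on a torus is ergodic if no
nontrivial character equals $1$ at $t$, and that its eigenvalues are then the
values of the characters at $t$ \cite[Chs.~1 and 3]{Walters}.

\AnyGroup*

\begin{proof}
Write the group as $G=\bigoplus_{j=1}^r\ZZ/n_j\ZZ$, and choose $t\in\RR^r$ with
$1,t_1,\dots,t_r$ rationally independent. On $\Omega=[0,1)^r$, let
$\theta(s)=s+t-c(s)$, where $c(s)=\lfloor s+t\rfloor\in\ZZ^r$. Under
$(s,k)\mapsto s+k$, the map $T(s,k)=(\theta(s),k+c(s))$ of $\Omega\times G$
becomes translation by $t$ on $\prod_j\RR/n_j\ZZ$. So $\theta$ and $T$ are
ergodic, and $m\mapsto\exp(2\pi i\sum_jm_jt_j/n_j)$ identifies $\ZZ^r$ with
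$\Lambda_T$ and $\bigoplus_jn_j\ZZ$ with $\Lambda_\theta$. Hence
$\Lambda_T/\Lambda_\theta\cong G$.

Let $(e_k)_{k\in G}$ be the standard basis of $\CC^G$, and give $\psi_s$ the
Kraus operators $e_{k+c(s)}e_k^*$, $k\in G$. All outputs of $\psi$ are diagonal,
and hence so are all eigenmatrices. A diagonal matrix with entries $F(s,k)$
solves \eqref{eq:eigen} exactly when $F=\alpha F\circ T$. Therefore
$\Lambda_\Phi=\Lambda_T$.

If $p\neq0$ reduces $\Phi$, then $E=\{(s,k):p_se_k\ne0\}$ has positive measure.
By \eqref{eq:reduce}, $e_{k+c(s)}\in\ran p_{\theta(s)}$ for $(s,k)\in E$. Thus
$T(E)\subseteq E$, so $E$ has full measure, and it follows that $p'=\I$.
\end{proof}

\subsection{Projections encoding periodicity}

\Partition*

\begin{proof}
Let $u=u_\alpha$ and $\eta=e^{2\pi i/N}$. Since $\alpha^N\in\Lambda_\theta$,
there is $f\neq0$ with $f=\alpha^Nf'$. Both $f\I$ and $u^N$ are
$\alpha^N$-intertwiners, so by \eqref{eq:brho} and simplicity we may rescale $f$
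to have $u^N=f\I$. Choose any measurable $g$ with $g^N=f$. Then $|g|=1$ and
$(\alpha g'/g)^N=1$, so we can define $\varsigma$ by
\begin{equation}\label{eq:sigma}
  \alpha g'=\eta^{\varsigma}g.
\end{equation}
The unitary $w=\bar gu$ satisfies $w^N=\I$ and $K_iw=\eta^\varsigma w'K_i$. Its
spectral projections
\[
  p_k=\frac1N\sum_{j=0}^{N-1}\eta^{-jk}w^j
\]
are mutually orthogonal, sum to $\I$, and satisfy
\begin{equation}\label{eq:Kp}
  K_i\,p_{k;\omega}=p_{k-\varsigma(\omega);\theta(\omega)}\,K_i .
\end{equation}
This gives \eqref{eq:shift}. By \eqref{eq:orth},
$\Tr(w^j\varrho)=\bar g^j\Tr(u^j\varrho)=0$ for $0<j<N$. Hence
$\Tr(p_k\varrho)=1/N$, and in particular $p_{k;\omega}\neq0$ almost surely. By
\eqref{eq:Kp}, $\sum_kp_k\varrho p_k$ is fixed. It has trace one, so it equals
$\varrho$, which proves \eqref{eq:blocks}.
\end{proof}

\subsection{Regularity of periodicity}

Put $\varsigma_n=\sum_{j=0}^{n-1}\varsigma\circ\theta^j$, so that
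$\theta_\varsigma^n(\omega,k)=(\theta^n(\omega),k-\varsigma_n(\omega))$.

\begin{lemma}\label{lem:skew}
Let $\Phi$ be irreducible, and let $\{p_k\}$ be any random partition of unity
satisfying \eqref{eq:shift}. Then $P(\omega,k)=p_{k;\omega}$ is a minimal
reducing projection for $\Phi_\varsigma$, and $\theta_\varsigma$ is ergodic.
Moreover, for $p=p_k$, the inclusion \eqref{eq:return} holds exactly where
$\varsigma_\tau=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:shift}, $P$ reduces $\Phi_\varsigma$. Suppose that a nonzero
$q\le P$ does too. By \eqref{eq:reduce}, the orthogonal sum $\sum_kq(\cdot,k)$
is a nonzero projection reducing $\Phi$. So it equals $\I$, which forces $q=P$.
Taking $q=1_EP$ shows that every $\theta_\varsigma$-invariant set $E$ of positive
measure has full measure. For the last assertion, iterate \eqref{eq:shift}: the
trace-preserving map $\phi^{(n)}_\omega$ sends the block of $p_{k;\omega}$ into
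that of $p_{k-\varsigma_n(\omega);\theta^n(\omega)}$, and distinct blocks meet
only in $0$.
\end{proof}

\Periodicity*

\begin{proof}
Let $\tau=\min\{n\ge1:\varsigma_n=0\}$. The $\tau_m$ are the successive times at
which the $\theta_\varsigma$-orbit of $(\omega,0)$ returns to
$\Omega\times\{0\}$. By Lemma \ref{lem:skew} and Birkhoff's ergodic theorem,
they are finite and have density $1/N_\alpha$. By the same lemma, $\tau$ is the
first $n\geq1$ with
$\phi^{(n)}(p\M p)\subseteq(p\circ\theta^n)\M(p\circ\theta^n)$. This gives both
\eqref{eq:return} and the stopping time property.
\end{proof}

\PeriodicChar*

\begin{proof}
Consider an ergodic $T=\theta_\zeta$ on $\Omega\times\ZZ/n\ZZ$, and let
$\eta=e^{2\pi i/n}$. The shift $k\mapsto k+1$ commutes with $T$, whose
eigenspaces are one-dimensional. So each eigenfunction has the form
$h(\omega)\eta^{jk}$, and sending its eigenvalue to $j$ defines a homomorphism
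$\Lambda_T\to\ZZ/n\ZZ$ with kernel $\Lambda_\theta$. Thus $T$ is spectrally
maximal exactly when it has an eigenfunction $H(\omega,k)=h(\omega)\eta^k$. In
that case the eigenvalue $\lambda$ of $H$ satisfies
$\lambda^j\notin\Lambda_\theta$ for $0<j<n$.

For $\zeta=\varsigma$, equation \eqref{eq:sigma} says that $g(\omega)\eta^k$ is
an eigenfunction, with eigenvalue $\bar\alpha$. Together with Lemma
\ref{lem:skew}, this proves the last sentence of the theorem. If $\Gamma_\Phi$
is nontrivial, choose $\alpha$ with $N_\alpha>1$. Then $P\neq\I$, so
$\Phi_\varsigma$ is reducible.

Now suppose that $\Gamma_\Phi$ is trivial, that $T=\theta_\zeta$ is spectrally
maximal, and that $q$ reduces $\Phi_\zeta$. Write $q'=q\circ T$. By
\eqref{eq:reduce}, $q'K_iq=K_iq$, so expanding squares gives
\[
  0\le\sum_i\big\|(q'K_i-K_iq)\varrho^{1/2}\big\|^2
  =\Tr(q'\varrho')-\Tr(q\varrho).
\]
By \eqref{eq:monotone} for $T$, we get $K_iq=q'K_i$. With $H$ and $\lambda$ as
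above we have $\bar H=\lambda\,\bar H\circ T$, and therefore
\[
  b_{j;\omega}=\sum_k\overline{H(\omega,k)}^{\,j}q(\omega,k)
  =\overline{h(\omega)}^{\,j}\sum_k\eta^{-jk}q(\omega,k)
\]
is a $\lambda^j$-intertwiner for $\Phi$. For $0<j<n$ we have
$\lambda^j\notin\Lambda_\theta=\Lambda_\Phi$, so $b_j=0$ by \eqref{eq:brho}. As
$|h|$ is a nonzero constant, Fourier inversion shows that $q$ does not depend on
$k$. Hence $q$ reduces $\Phi$, and $q$ is $0$ or $\I$.
\end{proof}

\section{Final remarks}\label{sec:final}

To recognize a return of $p$, one has to know the projections
$p\circ\theta^n$ as well as the channels. The following example shows that the
projections cannot be dropped from the filtration in Theorem \ref{thm:return},
however the partition is chosen.

\begin{example}[No stopping time for the channels alone]\label{ex:stopping}
Let $\theta(s)=s+t \bmod 1$ on $\Omega=[0,1)$, with $t\in(0,\frac13)$
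irrational, and let $\alpha=e^{\pi it}$. Then
$\Lambda_\theta=\{\alpha^{2m}:m\in\ZZ\}$ contains neither $\alpha$ nor
$-\alpha$. Put $A=[1-2t,1)$ and $B=[1-t,1)$, so that $1_A=1_B+1_B'$. Let
\[
  Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
  X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
  R=\frac1{\sqrt2}\begin{pmatrix}1&-1\\1&1\end{pmatrix},
\]
so that $RZR^*=X$ and $RXR^*=-Z$. Define $\psi_s(a)$ to be $RaR^*$ for $s\in A$
and the diagonal part of $a$ for $s\notin A$. Let $y=X$ on $B$ and $y=Z$
elsewhere, and let $g(s)=e^{\pi is}$. Then
\[
  \psi(y)=(-1)^{1_B}y',\qquad g'=(-1)^{1_B}\alpha g .
\]
Hence $\bar gy$ is an eigenmatrix with eigenvalue $\alpha$, and $N_\alpha=2$.

\emph{No partition $\{p_0,p_1\}$ satisfies \eqref{eq:shift} with a
$\sigma(\phi_1)$-measurable $\varsigma$.} Suppose one did, and put $w=p_0-p_1$.
The $p_k$ have rank one, so $\psi(w)=(-1)^\varsigma w'$. On
$\theta(\Omega\setminus A)=[t,1-t)$, the matrix $w$ is diagonal and so equals
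$\pm Z$. This interval contains $A\setminus B$, so $w=\pm X$ on $B$, and then
$w=\pm Z$ on $\theta(B)=[0,t)$. Thus $w=\epsilon y$ for a random sign
$\epsilon$, and $\epsilon'=(-1)^{1_B+\varsigma}\epsilon$. Since $\sigma(\phi_1)$
is generated by $A$, we have $\varsigma=a+b1_A$ with constants
$a,b\in\ZZ/2\ZZ$. Then $h=(-1)^{b1_B}\epsilon g$ satisfies $h'=(-1)^a\alpha h$,
which is impossible.

\emph{The process is irreducible.} If $p$ reduces it, then $\psi(p)\le p'$,
because $\psi$ is unital. Taking traces and using \eqref{eq:monotone}, we see
that $p$ has constant rank and $\psi(p)=p'$. If the rank were one, then
$\{p,\I-p\}$ would satisfy \eqref{eq:shift} with $\varsigma=0$, which we have
just excluded.

\emph{No admissible $\tau$ is a stopping time for
$\sigma(\phi_1,\dots,\phi_n)$.} Take any partition $\{p_0,p_1\}$ satisfying
\eqref{eq:shift}, and any $\tau$ of density $\frac12$ satisfying
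\eqref{eq:return} for $p_0$ or $p_1$. By Lemma \ref{lem:skew},
$\varsigma_\tau=0$, so $S=\{\tau_m:m\ge1\}$ is contained in
$J=\{n\ge1:\varsigma_n=0\}$. Since $\theta_\varsigma$ is ergodic, $J$ also has
density $\frac12$, and so $J\setminus S$ has density zero. Let
$E=\{\varsigma=0,\ \tau>1\}$. If $n\in J$ and $\theta^n(s)\in E$, then
$n+1\in J$, but $n$ and $n+1$ cannot both lie in $S$. Such $n$ therefore have
density zero. By Birkhoff's theorem for $\theta_\varsigma$, their density is
$\mu(E)/2$, so $\mu(E)=0$. It follows that $\{\tau=1\}=\{\varsigma=0\}$ up to a
null set. By the first step, this event does not belong to $\sigma(\phi_1)$,
even modulo null sets.
\end{example}

\begin{thebibliography}{99}

\bibitem{AHK} S.~Albeverio and R.~H{\o}egh-Krohn, Frobenius theory for positive
maps of von Neumann algebras, \emph{Comm. Math. Phys.} 64 (1978), 83--94.

\bibitem{BJM} L.~Bruneau, A.~Joye and M.~Merkli, Random repeated interaction
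quantum systems, \emph{Comm. Math. Phys.} 284 (2008), 553--581.

\bibitem{BCGPY} D.~Burgarth, G.~Chiribella, V.~Giovannetti, P.~Perinotti and
K.~Yuasa, Ergodic and mixing quantum channels in finite dimensions,
\emph{New J. Phys.} 15 (2013), 073045.

\bibitem{BG} D.~Burgarth and V.~Giovannetti, The generalized Lyapunov theorem
and its application to quantum channels, \emph{New J. Phys.} 9 (2007), 150.

\bibitem{Choi74} M.-D.~Choi, A Schwarz inequality for positive linear maps on
$C^*$-algebras, \emph{Illinois J. Math.} 18 (1974), 565--574.

\bibitem{Choi75} M.-D.~Choi, Completely positive linear maps on complex
matrices, \emph{Linear Algebra Appl.} 10 (1975), 285--290.

\bibitem{ESred} O.~Ekblad and J.~Schenker, Reducibility theory and ergodic
theorems for ergodic quantum processes, arXiv:2406.10982.

\bibitem{ES} O.~Ekblad and J.~Schenker, Periodicity in ergodic quantum
processes, arXiv:2604.09422.

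\bibitem{EHK} D.~E.~Evans and R.~H{\o}egh-Krohn, Spectral properties of positive
maps on $C^*$-algebras, \emph{J. London Math. Soc.} (2) 17 (1978), 345--355.

\bibitem{Frobenius} G.~Frobenius, \"Uber Matrizen aus nicht negativen Elementen,
\emph{Sitzungsber. Preuss. Akad. Wiss. Berlin} (1912), 456--477.

\bibitem{GrohW} U.~Groh, Uniform ergodic theorems for identity preserving
Schwarz maps on $W^*$-algebras, \emph{J. Operator Theory} 11 (1984), 395--404.

\bibitem{GrohC} U.~Groh, Uniformly ergodic maps on $C^*$-algebras,
\emph{Israel J. Math.} 47 (1984), 227--235.

\bibitem{MS21} R.~Movassagh and J.~Schenker, Theory of ergodic quantum
processes, \emph{Phys. Rev. X} 11 (2021), 041001.

\bibitem{MS22} R.~Movassagh and J.~Schenker, An ergodic theorem for quantum
processes with applications to matrix product states,
\emph{Comm. Math. Phys.} 395 (2022), 1175--1196.

\bibitem{PWSVC} D.~P\'erez-Garc\'ia, M.~M.~Wolf, M.~Sanz, F.~Verstraete and
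J.~I.~Cirac, String order and symmetries in quantum spin lattices,
\emph{Phys. Rev. Lett.} 100 (2008), 167202.

\bibitem{Tutorial} \emph{Tutorial: Relaxation theory of quantum dynamical
semigroups}, arXiv:2612.44539.

\bibitem{Walters} P.~Walters, \emph{An Introduction to Ergodic Theory},
Springer, 1982.

\bibitem{Wielandt} H.~Wielandt, Unzerlegbare, nicht negative Matrizen,
\emph{Math. Z.} 52 (1950), 642--648.

\end{thebibliography}
\end{document}
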